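\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DIV}{\nabla{\cdot}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bef}{\boldsymbol f}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\calE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title{Nonlinear stability of stratified gaseous stars\\ and entropy principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

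\begin{abstract}
This paper studies self-gravitating balls of polytropic gas with variable entropy. For $\gamma>\frac43$, every spherical equilibrium of finite radius that satisfies Schwarzschild's criterion is shown to be nonlinearly stable, up to translations, for the three-dimensional Euler--Poisson equations. The perturbations need no symmetry and may develop shocks. The proof rests on the minimum entropy principle and on the full family of generalized entropies that singles out the viscous regularization of Guermond and Popov.
\end{abstract}

\section{Introduction}
The linear stability of a ball of gas held together by its own gravity is a classical subject. For a polytropic ideal gas with adiabatic exponent $\gamma$, two conditions appear. Radial stability requires $\gamma>\frac43$, and the absence of convection requires that the specific entropy does not decrease from the center to the surface. The second condition is Schwarzschild's criterion (see Lebovitz \cite{Leb} for its sufficiency and Kaniel and Kovetz \cite{KK} for its necessity). The nonlinear theory is less complete. Rein \cite{Rein} proved the stability of barotropic stars, conditionally on the existence of solutions. His result was extended to rotating stars by Luo and Smoller \cite{LS}, to all linearly stable non-rotating barotropic stars by Lin, Wang and Zhu \cite{LWZ}, and to Riesz potentials by Carrillo et al.\ \cite{CCCY}. In these works the pressure depends on the density only, so there is no buoyancy. Variable entropy was treated by Hong, Luo and Zhu \cite{HLZ} for a viscous gas in spherical symmetry, a setting that also excludes convection. This leaves a basic question: does Schwarzschild's criterion imply nonlinear stability under three-dimensional perturbations, shocks included? We know of no earlier answer, even for one star with nonconstant entropy. We show here that the answer is yes for every $\gamma>\frac43$ and every star of finite radius.

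The starting point is the work of Guermond and Popov \cite{GP} on viscous regularizations of the Euler equations. They show that diffusing mass and internal energy with the same coefficient yields the minimum entropy principle together with the inequalities for \emph{all} the generalized entropies of Harten et al.\ \cite{HLLM}. We use this whole family as a set of constraints on the energy. It limits the mass that a region can hold at a given pressure, and this leads to a sharp bound on the gravitational energy.

The equations and the stars are described in \S\ref{S2}, and the entropy constraints are derived in \S\ref{S3}. In \S\ref{S4} we prove that a star satisfying Schwarzschild's criterion is, up to translations, the only global minimizer of the energy under these constraints. The main result is Theorem~\ref{T:main} in \S\ref{S5}. The same section treats viscous and measure-valued solutions; the latter exist for all times, so that their stability is unconditional. The role of each hypothesis is examined in \S\ref{S6}. Appendix~\ref{App} lists the facts on rearrangements and potentials that we need.

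\section{Stars and their energy}\label{S2}
This section fixes the notation and explains why the usual energy arguments do not apply.

\subsection{Statement of the problem}
With the gravitational constant set to one, the Euler--Poisson equations in $\R^3$ are
\begin{align}
&\partial_t\rho+\DIV(\rho\bu)=0,\label{mass}\\
&\partial_t(\rho\bu)+\DIV(\rho\bu\otimes\bu)+\nabla p=-\rho\nabla\phi,\qquad \phi:=-|x|^{-1}*\rho,\label{mom}\\
&\partial_tE+\DIV(\bu(E+p))=-\rho\bu\cdot\nabla\phi,\label{ener}
\end{align}
where $E=\rho e+\frac12\rho|\bu|^2$ and $p=(\gamma-1)\rho e$. Unless stated otherwise, $\gamma>\frac43$. We set
\[
\kappa:=\frac1{3(\gamma-1)}\in(0,1),\qquad c_p:=\frac\gamma{\gamma-1},\qquad q:=p^{1/\gamma},\qquad \Theta:=\frac q\rho .
\]
The quantity $\Theta$ is the potential temperature. The specific entropy is $s=c_p\log\Theta$, up to a constant.

A \emph{state} is a triple $U=(\rho,p,K)$, where $\rho\in L^1\cap L^{6/5}$ and $p\in L^1$ are nonnegative and $K\ge0$ is a number. For a flow, $K=\frac12\int\rho|\bu|^2$ is the kinetic energy. Integrals without a domain are over $\R^3$. The total energy is
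\[
\calE(U):=K+3\kappa\int p-D(\rho),\qquad D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y .
\]
If $q\ge\theta\rho$ for some constant $\theta>0$, then \eqref{HLS} gives
\begin{equation}\label{coer}
D(\rho)\le C\theta^{-\gamma\kappa}\Big(\int\rho\Big)^{2-\gamma\kappa}\Big(\int p\Big)^\kappa .
\end{equation}
Since $\kappa<1$, bounds on the mass and the energy then control $K$, $\|q\|_{L^\gamma}$ and $\|\rho\|_{L^\gamma}$.

\subsection{Schwarzschild's criterion}
Let $B_r$ be the ball of radius $r$ centered at the origin. We identify radial functions with their profiles. A \emph{star} of radius $R$ is given by a bounded radial density $\bar\rho$, positive in $B_R$ and zero outside, and by its hydrostatic pressure
\begin{equation}\label{hydro}
\bar p(r):=\int_r^\infty\frac{\bar\rho(\sigma)\bar m(\sigma)}{\sigma^2}\dd\sigma,\qquad \bar m(r):=\int_{B_r}\bar\rho .
\end{equation}
We require that $\bar\Theta:=\bar q/\bar\rho$ has a positive infimum on $B_R$, where $\bar q:=\bar p^{1/\gamma}$. A star is a steady solution of \eqref{mass}--\eqref{ener}. We write
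\[
M:=\bar m(R),\qquad \bar P:=\int\bar p,\qquad \bar Q(r):=\int_{B_r}\bar q,\qquad \bar\calE:=\calE(\bar\rho,\bar p,0).
\]
Integration by parts gives the virial identity $D(\bar\rho)=-\int_0^R4\pi r^3\bar p'\dd r=3\bar P$. Hence
\begin{equation}\label{virial}
\bar\calE=-3(1-\kappa)\bar P<0 .
\end{equation}
Schwarzschild's criterion reads
\begin{equation}\label{Sch}
\bar\Theta\ \text{ is nondecreasing on }(0,R).
\end{equation}
It implies that $\bar\rho=\bar q/\bar\Theta$ is decreasing. The distance from a state to the star, and to the set of its translates, are
\[
d(U):=K+\|\rho-\bar\rho\|_{L^1}+\|p-\bar p\|_{L^1},\qquad
\dist(U):=\inf_{z\in\R^3}d\big(\rho(\cdot+z),p(\cdot+z),K\big).
\]

\begin{remark}
The entropy may jump, be constant in some shells, or tend to infinity at the surface. For example, the Lane--Emden profile $\bar p\propto\bar\rho^{1+1/n}$ satisfies \eqref{Sch} whenever $\frac1{\gamma-1}\le n<5$. For $\gamma=\frac53$ this includes the index $n=3$ of Eddington's standard model. It also includes $3<n<5$, although these profiles are unstable when the gas is barotropic (Jang \cite{Jang}).
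\end{remark}

\subsection{Standard energy arguments}
In the barotropic case one minimizes the energy at fixed mass. For a stratified star the entropy must be constrained too, and the obvious choices fail. If the mass and $\int\rho s$ are prescribed, critical points are isothermal, and \eqref{hydro} has no isothermal solution of finite radius. If only a lower bound on $s$ is added to the mass constraint, the minimizers are isentropic. One could prescribe the whole distribution of $s$ with respect to the mass, in the spirit of Lorenz \cite{Lor} for the atmosphere and of Lemou, M\'ehats and Rapha\"el \cite{LMR} for galaxies. However, this distribution is changed by shocks and by weak limits. We therefore need infinitely many constraints that are both one-sided and convex.

\section{Entropy constraints}\label{S3}
We now extract such constraints from the generalized entropies.

\subsection{Generalized entropies and mass diffusion}
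Following \cite{HLLM,GP}, we call $\rho f(s)$ a generalized entropy if $f\in C^2$, $f'>0$ and $f''<c_p^{-1}f'$. Write $f(s)=g(\Theta)$. Then $f'=c_p^{-1}\Theta g'$ and $f''-c_p^{-1}f'=c_p^{-2}\Theta^2g''$, so the condition means $g'>0>g''$. When $g$ is bounded, $\rho g(q/\rho)$ extends continuously to $\rho,q\ge0$. For $k>0$ the bounded functions
\begin{equation}\label{gn}
g_n(\Theta):=(\Theta^{-n}+k^{-n})^{-1/n},\qquad n\ge1,
\end{equation}
are of this type, and they converge to $\min(\Theta,k)$. Since $k\rho-\rho\min(\Theta,k)=(k\rho-q)_+$, we define
\[
C_k(\rho,q):=\int(k\rho-q)_+,\qquad \bar C_k:=C_k(\bar\rho,\bar q),\qquad k>0 .
\]
We also write $C_k(U)$ for $C_k(\rho,p^{1/\gamma})$.

After adding gravity, the regularization selected in \cite{GP} is
\begin{equation}\label{GP}
\begin{aligned}
&\partial_t\rho+\DIV(\rho\bu)=\DIV\bef,\qquad \bef:=a\nabla\rho,\\
&\partial_t(\rho\bu)+\DIV(\rho\bu\otimes\bu)+\nabla p=\DIV(\mathbb G+\bef\otimes\bu)-\rho\nabla\phi,\\
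&\partial_tE+\DIV(\bu(E+p))=\DIV\big(a\nabla(\rho e)+\tfrac12|\bu|^2\bef+\mathbb G\bu\big)-\rho\bu\cdot\nabla\phi,
\end{aligned}
\end{equation}
with $\mathbb G{:}\nabla\bu\ge0$. We take $a=\epsilon\psi'(\rho)$, where $\epsilon>0$ and $\psi$ is smooth and increasing with $\psi(0)=0$ and $\psi\le1$.

\begin{lemma}[Viscous solutions]\label{L:visc}
Consider a smooth solution of \eqref{GP} with $\rho,p>0$ that decays fast enough to allow integration by parts. Its mass is constant, each $C_k$ is nonincreasing in time, and $\calE(U(t))\le\calE(U_0)+4\pi\epsilon t\int\rho_0$.
\end{lemma}
\begin{proof}
Removing the kinetic energy from the third equation gives
\[
\partial_t(\rho e)+\DIV(\rho e\bu)+p\DIV\bu=\DIV(a\nabla(\rho e))+\mathbb G{:}\nabla\bu .
\]
Let $Ly:=\partial_ty+\DIV(y\bu)-\DIV(a\nabla y)$ and $H(q):=q^\gamma/(\gamma-1)=\rho e$. Since $qH'=H+p$, we obtain
\[
L\rho=0,\qquad H'(q)Lq=aH''(q)|\nabla q|^2+\mathbb G{:}\nabla\bu\ge0 .
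\]
The function $\rho g_n(q/\rho)$ is concave, homogeneous of degree one, and increasing in $q$. Hence $L(\rho g_n)\ge0$, which is the entropy inequality of \cite{GP}. Integrating and letting $n\to\infty$ gives the claim on $C_k$. Finally, $\frac{\mathrm d}{\mathrm dt}\calE=-\int\bef\cdot\nabla\phi=4\pi\epsilon\int\rho\psi(\rho)$ because $\Delta\phi=4\pi\rho$.
\end{proof}

\subsection{Entropy solutions}
The gravitational force in \eqref{mom} is understood in the symmetrized form
\begin{equation}\label{force}
\int\rho\nabla\phi\cdot\bphi:=\frac12\iint\frac{(x-y)\cdot(\bphi(x)-\bphi(y))}{|x-y|^3}\rho(x)\rho(y)\dd x\dd y,
\end{equation}
which is finite for $\rho\in L^{6/5}$ and Lipschitz $\bphi$.

\begin{definition}\label{D:sol}
Let $(\rho_0,\bu_0,p_0)$ define a state $U_0$, and let $T\le\infty$. A triple $(\rho,\bu,p)$ with $\rho,p\ge0$ is an \emph{entropy solution} on $[0,T)$ if the following hold.
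\begin{enumerate}
\item[(i)] $\rho\in L^\infty_{\rm loc}([0,T);L^1\cap L^{6/5})$ and $p,\rho|\bu|^2\in L^\infty_{\rm loc}([0,T);L^1)$.
\item[(ii)] The equations \eqref{mass}, \eqref{mom} and the inequalities
\begin{equation}\label{entropy}
\partial_t(\rho f(s))+\DIV(\rho f(s)\bu)\ge0
\end{equation}
for all generalized entropies with bounded $f$ hold in the sense of distributions, with initial data $(\rho_0,\bu_0,p_0)$.
\item[(iii)] $\calE(U(t))\le\calE(U_0)$ for a.e.\ $t$.
\end{enumerate}
\end{definition}

Of the equation \eqref{ener} we keep only the consequence (iii). Vacuum is allowed. Classical solutions of finite mass and energy satisfy \eqref{entropy}. So do piecewise smooth solutions with admissible shocks, since $s$ increases across such shocks.

\begin{lemma}[Entropy constraints]\label{L:constraints}
An entropy solution satisfies, for a.e.\ $t$,
\begin{equation}\label{access}
\int\rho(t)=\int\rho_0,\qquad C_k(U(t))\le C_k(U_0)\quad\text{for all }k>0 .
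\end{equation}
In particular, $q_0\ge\theta\rho_0$ implies $q(t)\ge\theta\rho(t)$.
\end{lemma}
\begin{proof}
Use \eqref{entropy} with the functions \eqref{gn}, let $n\to\infty$, and subtract the result from $k$ times \eqref{mass}. This gives
\[
\partial_t(k\rho-q)_++\DIV\big((k\rho-q)_+\bu\big)\le0 .
\]
The flux is bounded by $k\rho|\bu|\in L^\infty_{\rm loc}([0,T);L^1)$. We may therefore test this inequality and \eqref{mass} with spatial cutoffs that tend to one. We obtain \eqref{access} for rational $k$ outside one null set of times, and then for all $k$ by continuity. The last claim is the case $k=\theta$.
\end{proof}

\begin{remark}
The last claim is the minimum entropy principle of Tadmor \cite{Tad}. Through \eqref{coer}, it prevents a small amount of very cold gas from releasing a large gravitational energy.
\end{remark}

\section{Energy inequalities}\label{S4}
Throughout this section the star satisfies \eqref{Sch}. A pair of nonnegative functions $(\rho,q)\in L^1\times L^\gamma$ is called \emph{admissible} if $C_k(\rho,q)\le\bar C_k$ for all $k>0$. The symmetric decreasing rearrangement of $\rho$ is denoted by $\rho^*$.

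\subsection{A sharp bound on the gravitational energy}
Schwarzschild's criterion enters through the following lemma.

\begin{lemma}[Comparison of masses]\label{L:mass}
If $(\rho,q)$ is admissible, then $q\ge\bar\Theta(0^+)\rho$ and $\int\rho\le M$. Moreover, for every set $A$ of finite measure and every $\xi\in(0,R)$,
\begin{equation}\label{compare}
\bar\Theta(\xi)\Big(\int_A\rho-\bar m(\xi)\Big)\le\int_Aq-\bar Q(\xi).
\end{equation}
\end{lemma}
\begin{proof}
The first claim holds because $\bar C_k=0$ for $k=\bar\Theta(0^+)$. For all $k$ we have
\[
k\int_A\rho-\int_Aq\le C_k(\rho,q)\le\bar C_k\le kM .
\]
Dividing by $k$ and letting $k\to\infty$ gives $\int_A\rho\le M$ for all $A$. Now take $k=\bar\Theta(\xi)$. By \eqref{Sch}, $k\bar\rho-\bar q$ is nonnegative in $B_\xi$ and nonpositive outside. Thus $\bar C_k=k\bar m(\xi)-\bar Q(\xi)$, and \eqref{compare} follows.
\end{proof}

\begin{theorem}[Minimum energy principle]\label{T:min}
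Let $(\rho,q)$ be admissible and $P:=\int q^\gamma$. Then
\begin{equation}\label{sharp}
D(\rho)\le3\bar P^{1-\kappa}P^\kappa\qquad\text{and}\qquad 3\kappa P-D(\rho)\ge\bar\calE .
\end{equation}
Equality holds in the second inequality if and only if $(\rho,q)$ is a translate of $(\bar\rho,\bar q)$.
\end{theorem}
\begin{proof}
If $q=0$, then $\rho=0$ and the claims follow from \eqref{virial}. Assume that $q\ne0$.

\emph{Step 1: reduction to one variable.} Set $m(r):=\int_{B_r}\rho^*$ and $Q(r):=\int_{B_r}q^*$. The function $\bar Q$ is continuous and strictly increasing on $[0,R]$. We can thus define a continuous nondecreasing function $\xi:[0,\infty)\to[0,R]$ by
\[
\bar Q(\xi(r))=\min\big(Q(r),\bar Q(R)\big).
\]
It satisfies $\xi(0)=0$ and $\xi(r)>0$ for $r>0$. We claim that
\begin{equation}\label{mxi}
m(r)\le\bar m(\xi(r)).
\end{equation}
If $\xi(r)=R$, this follows from $\int\rho\le M$. If $0<\xi(r)<R$, take any $A$ with $|A|=|B_r|$. By \eqref{bathtub}, $\int_Aq\le Q(r)=\bar Q(\xi(r))$, so \eqref{compare} gives $\int_A\rho\le\bar m(\xi(r))$. The supremum over $A$ is \eqref{mxi}. The Riesz inequality \eqref{Riesz} and Newton's formula \eqref{Newton} now yield
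\begin{equation}\label{step1}
D(\rho)\le D(\rho^*)=\frac12\int_0^\infty\frac{m(r)^2}{r^2}\dd r\le\frac12\int_0^\infty\frac{\bar m(\xi(r))^2}{r^2}\dd r .
\end{equation}

\emph{Step 2: use of the hydrostatic balance.} By \eqref{hydro}, $\bar m\bar m'=-4\pi r^4\bar p'$. Therefore
\begin{equation}\label{W}
W(\xi):=\tfrac12\bar m(\xi)^2+4\pi\xi^4\bar p(\xi)=4\int_{B_\xi}|x|\,\bar p\dd x,\qquad 0\le\xi\le R .
\end{equation}
Let $h$ be continuous on $[0,R]$ with $h(R)=0$. Then
\begin{equation}\label{subst}
\int_{B_r}h(\xi(|x|))\,q^*\dd x=\int_{B_{\xi(r)}}h(|x|)\,\bar q\dd x .
\end{equation}
Indeed, the substitutions $\sigma=Q(|x|)$ and $\sigma=\bar Q(|x|)$ turn both sides into the integral of $h\circ\bar Q^{-1}$ from $0$ to $\min(Q(r),\bar Q(R))$. Define
\[
b(x):=\bar q(\xi(|x|)),\qquad \lambda(x):=\xi(|x|)/|x| .
\]
The choices $h(\xi)=\xi\bar q(\xi)^{\gamma-1}$ and $h(\xi)=\bar q(\xi)^{\gamma-1}$ in \eqref{subst} give, respectively,
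\begin{equation}\label{two}
W(\xi(r))=4\int_{B_r}|x|\,\lambda b^{\gamma-1}q^*\dd x,\qquad \int b^{\gamma-1}q^*\le\bar P .
\end{equation}

We check that $W(\xi(r))r^{-2}$ is integrable. Since $\bar q$ decreases, $\bar Q(\xi)\ge(\xi/R)^3\bar Q(R)$. H\"older's inequality gives $Q(r)\le Cr^{3-3/\gamma}$, and $W(\xi)\le C\xi^4$. Hence $W(\xi(r))\le C\min(1,r^{4-4/\gamma})$, which suffices because $\gamma>\frac43$. Divide \eqref{W} at $\xi=\xi(r)$ by $r^2$ and integrate in $r$. By \eqref{two} and Fubini's theorem,
\begin{equation}\label{step2}
\frac12\int_0^\infty\frac{\bar m(\xi(r))^2}{r^2}\dd r=\int\big(4\lambda b^{\gamma-1}q^*-\lambda^4b^\gamma\big)\dd x .
\end{equation}

\emph{Step 3: the inequalities.} Young's inequality $4XY\le X^4+3Y^{4/3}$, with $X=\lambda b^{\gamma/4}$ and $Y=b^{3\gamma/4-1}q^*$, gives
\begin{equation}\label{young}
4\lambda b^{\gamma-1}q^*-\lambda^4b^\gamma\le3b^{\gamma-\frac43}(q^*)^{\frac43}
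=3\big((q^*)^\gamma\big)^\kappa\big(b^{\gamma-1}q^*\big)^{1-\kappa}.
\end{equation}
Where $b>0$, equality holds if and only if $q^*=\lambda^3b$. We combine \eqref{step1}, \eqref{step2} and \eqref{young} with H\"older's inequality and \eqref{two}:
\begin{equation}\label{chain}
D(\rho)\le3P^\kappa\Big(\int b^{\gamma-1}q^*\Big)^{1-\kappa}\le3P^\kappa\bar P^{1-\kappa}\le3\kappa P+3(1-\kappa)\bar P .
\end{equation}
In view of \eqref{virial}, this proves \eqref{sharp}.

\emph{Step 4: the case of equality.} Suppose that $3\kappa P-D(\rho)=\bar\calE$. Then all the above inequalities are equalities. From \eqref{chain} we get $P=\bar P=\int b^{\gamma-1}q^*$, and then $(q^*)^\gamma=b^{\gamma-1}q^*$ a.e.\ by the equality case of H\"older's inequality. So $q^*=0$ where $b=0$. Where $b>0$ we have $q^*=\lambda^3b>0$, hence $q^*=b$ and $\lambda=1$. Thus $\xi(r)=r$ as long as $\xi(r)<R$. By continuity $\xi(r)=\min(r,R)$, and so $q^*=\bar q$.

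Equality in \eqref{step1} now gives $m=\bar m$, that is, $\rho^*=\bar\rho$. It also gives $D(\rho)=D(\rho^*)$, so $\rho$ is a translate of $\bar\rho$ by the strict Riesz inequality. Translate so that $\rho=\bar\rho$. Then \eqref{compare} with $A=B_\xi$ shows that $\int_{B_\xi}q\ge\int_{B_\xi}\bar q$ for all $\xi\in(0,R)$. The superlevel sets of $\bar q^{\gamma-1}$ are such balls, so $\int\bar q^{\gamma-1}q\ge\bar P$ by the layer-cake formula. Since $\int q^\gamma=\bar P$, this is again a case of equality in H\"older's inequality, and $q=\bar q$. The converse is obvious.
\end{proof}

\begin{remark}
The combination $W$ in \eqref{W} is classical in the theory of stellar structure, see Chandrasekhar \cite[Chap.~III]{Cha}. Comparing radial profiles through a monotone change of radius is the method by which Calvez, Carrillo and Hoffmann \cite{CCH} show that steady states of Keller--Segel models are minimizers. Here the change of radius matches the integrals of $p^{1/\gamma}$ instead of the masses, and Lemma~\ref{L:mass} links the two.
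\end{remark}

\subsection{Compactness}
We next treat states that satisfy the constraints and minimize the energy only approximately. The tightness argument in Step 2 below is taken from Burchard and Guo \cite{BG}.

\begin{lemma}[Minimizing sequences]\label{L:compact}
Let $\theta>0$, and let $U_n=(\rho_n,p_n,K_n)$ be states such that $q_n\ge\theta\rho_n$ and
\[
\int\rho_n\to M,\qquad \limsup_n C_k(U_n)\le\bar C_k\ \text{ for all }k>0,\qquad \limsup_n\calE(U_n)\le\bar\calE .
\]
Then $\dist(U_n)\to0$.
\end{lemma}
\begin{proof}
It is enough to prove the claim along a subsequence. By \eqref{coer}, $P_n:=\int p_n$ is bounded and $\rho_n$ is bounded in $L^1\cap L^\gamma$.

\emph{Step 1: the rearranged sequence.} We have $q_n^*\le C|x|^{-3/\gamma}$ and $\rho_n^*\le C\min(|x|^{-3},|x|^{-3/\gamma})$, and the last function is in $L^{6/5}$. By Helly's theorem we may assume that $(\rho_n^*,q_n^*)\to(\rho_\infty,q_\infty)$ a.e. Then $\rho_n^*\to\rho_\infty$ in $L^{6/5}$, so $D(\rho_n^*)\to D(\rho_\infty)$. By \eqref{contract} and Fatou's lemma, $(\rho_\infty,q_\infty)$ is admissible and $P_\infty:=\int q_\infty^\gamma\le\liminf P_n$. Write
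\[
\calE(U_n)-\bar\calE=K_n+\big[D(\rho_n^*)-D(\rho_n)\big]+3\kappa\big[P_n-P_\infty\big]+\big[3\kappa P_\infty-D(\rho_\infty)-\bar\calE\big]+o(1).
\]
Each of the four terms has a nonnegative lower limit, the last one by Theorem~\ref{T:min}. So each tends to zero. The pair $(\rho_\infty,q_\infty)$ is symmetric decreasing, so Theorem~\ref{T:min} identifies it with $(\bar\rho,\bar q)$. We have proved that
\begin{equation}\label{limits}
K_n\to0,\qquad P_n\to\bar P,\qquad D(\rho_n)\to D(\bar\rho),\qquad \|\rho_n\|_{L^{6/5}}\to\|\bar\rho\|_{L^{6/5}} .
\end{equation}

\emph{Step 2: tightness.} Let $I_\ell(\rho):=\iint_{|x-y|<\ell}\rho(x)\rho(y)\dd x\dd y$, so that $2D(\rho)=\int_0^\infty I_\ell(\rho)\ell^{-2}\dd\ell$. By \eqref{Riesz}, $I_\ell(\rho_n)\le I_\ell(\rho_n^*)$ for all $\ell$. Keeping only $2R<\ell<3R$, we get
\[
2\big[D(\rho_n^*)-D(\rho_n)\big]\ge\frac1{6R}\big[I_{2R}(\rho_n^*)-I_{3R}(\rho_n)\big].
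\]
The left side tends to zero, and $\liminf I_{2R}(\rho_n^*)\ge I_{2R}(\bar\rho)=M^2$. Hence $\liminf I_{3R}(\rho_n)\ge M^2$. On the other hand, $I_{3R}(\rho_n)\le(\int\rho_n)\sup_z\int_{z+B_{3R}}\rho_n$. After translating $U_n$, we may therefore assume that $\int_{|x|>3R}\rho_n\to0$.

\emph{Step 3: strong convergence.} Extract weak limits $(\rho_n,q_n)\rightharpoonup(\rho,q)$ in $L^\gamma$. The functionals $C_k$ are convex and lower semicontinuous, so $(\rho,q)$ is admissible. By \eqref{limits} and Lemma~\ref{L:weak}, $\int q^\gamma\le\bar P$ and $D(\rho)=D(\bar\rho)$. Theorem~\ref{T:min} shows that $(\rho,q)=(\bar\rho,\bar q)$ after one more fixed translation.

By \eqref{limits}, the norms of $q_n$ in $L^\gamma$ and of $\rho_n$ in $L^{6/5}$ converge to those of the weak limits. Both spaces are uniformly convex, so both convergences are strong. In particular $p_n\to\bar p$ in $L^1$ and $\rho_n\to\bar\rho$ in $L^1(B_R)$. Finally, $\int_{|x|>R}\rho_n\to0$ because $\int\rho_n\to M$.
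\end{proof}

\section{Stability}\label{S5}
We combine the constraints of \S\ref{S3} with the inequalities of \S\ref{S4}. The star still satisfies \eqref{Sch}.

\subsection{Entropy solutions}
The first statement involves no dynamics.

\begin{proposition}\label{P:static}
For all $\theta,\eta>0$ there is $\delta>0$ with the following property. Let $U_0$ and $U$ be states such that $q_0\ge\theta\rho_0$, $d(U_0)\le\delta$, and
\[
\int\rho=\int\rho_0,\qquad C_k(U)\le C_k(U_0)\ \text{ for all }k>0,\qquad\calE(U)\le\calE(U_0)+\delta .
\]
Then $\dist(U)\le\eta$.
\end{proposition}
\begin{proof}
Otherwise there are pairs $U_{0,n},U_n$ that satisfy the assumptions with $\delta=1/n$ and have $\dist(U_n)>\eta$. Since $|q_{0,n}-\bar q|^\gamma\le|p_{0,n}-\bar p|$, we have $q_{0,n}\to\bar q$ in $L^\gamma$. The densities $\rho_{0,n}\le q_{0,n}/\theta$ are bounded in $L^\gamma$ and converge in $L^1$, hence in $L^{6/5}$. So $\calE(U_{0,n})\to\bar\calE$. Moreover,
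\[
C_k(U_{0,n})\le\bar C_k+k\|\rho_{0,n}-\bar\rho\|_{L^1}+\|q_{0,n}-\bar q\|_{L^1(B_R)}\to\bar C_k .
\]
Finally, $C_\theta(U_n)\le C_\theta(U_{0,n})=0$, that is, $q_n\ge\theta\rho_n$. Lemma~\ref{L:compact} gives $\dist(U_n)\to0$, a contradiction.
\end{proof}

\begin{theorem}[Nonlinear Schwarzschild criterion]\label{T:main}
Let $\gamma>\frac43$, and let $(\bar\rho,\bar p)$ be a star whose specific entropy is nondecreasing in the radius. For all $\theta,\eta>0$ there is $\delta>0$ such that the following holds. If
\begin{equation}\label{data}
p_0^{1/\gamma}\ge\theta\rho_0,\qquad \int\Big(\tfrac12\rho_0|\bu_0|^2+|\rho_0-\bar\rho|+|p_0-\bar p|\Big)\dd x\le\delta,
\end{equation}
then every entropy solution with these data, on any interval $[0,T)$ with $T\le\infty$, satisfies
\[
\inf_{z\in\R^3}\int\Big(\tfrac12\rho|\bu|^2+|\rho-\bar\rho(\cdot-z)|+|p-\bar p(\cdot-z)|\Big)(t,x)\dd x\le\eta\qquad\text{for a.e.\ }t\in(0,T).
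\]
\end{theorem}
\begin{proof}
By Lemma~\ref{L:constraints} and Definition~\ref{D:sol}(iii), Proposition~\ref{P:static} applies to $U=U(t)$.
\end{proof}

\begin{remark}
The perturbation may change the mass, the momentum, the angular momentum and the entropy distribution. The translations cannot be omitted, because a star that moves at a small constant velocity is also a solution.
\end{remark}

\begin{corollary}[Viscous solutions]
Let the data satisfy \eqref{data}, with $\delta$ from Proposition~\ref{P:static}. The solutions of \eqref{GP} considered in Lemma~\ref{L:visc} satisfy $\dist(U(t))\le\eta$ as long as $4\pi\epsilon t\int\rho_0\le\delta$.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{L:visc} and Proposition~\ref{P:static}.
\end{proof}

\subsection{Measure-valued solutions}
Like the results of \cite{Rein,LS}, Theorem~\ref{T:main} describes solutions for as long as they exist. Because the constraints are convex, it extends to a class in which global existence can be proved. We adapt the dissipative solutions of B\v rezina and Feireisl \cite{BF}.

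Let $\bw:=\sqrt\rho\,\bu$ and $c:=\min(\frac12,\kappa)$. A \emph{measure-valued entropy solution} consists of two objects. The first is a measurable family of probability measures $\nu_{t,x}$ in the variables $(\rho,\bw,q)\in[0,\infty)\times\R^3\times[0,\infty)$, with averages denoted by $\langle\cdot\rangle$. The second is a weakly-$*$ measurable family $\mathfrak R(t)$ of finite measures on $\R^3$ with values in the positive semidefinite matrices. We require Definition~\ref{D:sol} with the following changes. All densities and fluxes are replaced by their averages, $\mathfrak R$ is added to the momentum flux, the force \eqref{force} is computed from $\langle\rho\rangle$, and the state is
\[
U(t):=\Big(\langle\rho\rangle,\ \langle q^\gamma\rangle,\ \tfrac12\int\langle|\bw|^2\rangle+c\int\mathrm d\tr\mathfrak R(t)\Big).
\]

\begin{theorem}[Global existence and stability]\label{T:mv}
Any data of finite mass and energy with $q_0\ge\theta\rho_0$ have a measure-valued entropy solution on $[0,\infty)$. If \eqref{Sch} and \eqref{data} hold, with $\delta$ from Proposition~\ref{P:static}, then every such solution satisfies $\dist(U(t))\le\eta$ for a.e.\ $t>0$.
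\end{theorem}
\begin{proof}
\emph{Stability.} The proof of Lemma~\ref{L:constraints} gives conservation of mass and $\int\langle(k\rho-q)_+\rangle\le C_k(U_0)$. The function $(\rho,p)\mapsto(k\rho-p^{1/\gamma})_+$ is convex, so Jensen's inequality gives $C_k(U(t))\le C_k(U_0)$. Proposition~\ref{P:static} applies.

\emph{Approximation.} Choose increasing finite-dimensional spaces $V_N\subset C_c^\infty(\R^3;\R^3)$ such that every test field is a $C^1$ limit of elements of $\bigcup_NV_N$ with supports in a fixed compact set. Choose $\bu_{0,N}\in V_N$ with $\sqrt{\rho_0}\,\bu_{0,N}\to\sqrt{\rho_0}\,\bu_0$ in $L^2$, and $\epsilon_N\downarrow0$ with $\epsilon_N\|\bu_{0,N}\|_{L^2}^2\to0$. We seek $\bu(t)\in V_N$ with $\bu(0)=\bu_{0,N}$ and flow $X$. We define $\rho$ and $q$ by $\rho(t,X)\det\nabla X=\rho_0$ and $q(t,X)\det\nabla X=q_0$, and we impose
\begin{equation}\label{Gal}
\frac{\mathrm d}{\mathrm dt}\int(\rho+\epsilon_N)\bu\cdot\bphi=\int(\rho\bu\otimes\bu+p\,\mathbb I){:}\nabla\bphi-\int\rho\nabla\phi\cdot\bphi\qquad\text{for all }\bphi\in V_N .
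\end{equation}
Change variables by $X$ in the integrals that contain $\rho$ or $p$. Together with $\partial_tX=\bu(X)$, \eqref{Gal} becomes an ordinary differential equation for $(X-\mathrm{id},\bu)\in C^1_b\times V_N$. Its mass matrix is invertible because $\epsilon_N>0$, and its right-hand side is locally Lipschitz on the open set where $X$ is bi-Lipschitz. So a local solution exists.

This solution transports $\Theta$. It therefore satisfies \eqref{mass}, the bound $q\ge\theta\rho$, and \eqref{entropy} with equality. The choice $\bphi=\bu(t)$ shows that $\calE+\frac12\epsilon_N\|\bu\|_{L^2}^2$ is constant. By \eqref{coer}, the quantities $\int\rho|\bu|^2$, $\int p$ and $\epsilon_N\|\bu\|_{L^2}^2$ are bounded uniformly in $t$ and $N$. In particular $\bu$ stays bounded in $V_N$, and the solution is global.

\emph{Passage to the limit.} A subsequence of $(\rho_N,\bw_N,q_N)$ generates a Young measure $\nu$. We use the standard properties of such measures \cite{Ball}. Equi-integrable continuous functions of the sequence converge weakly to their averages, and weak-$*$ limits of nonnegative continuous functions dominate their averages.

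The momentum, and the densities and fluxes in \eqref{mass} and \eqref{entropy}, are continuous functions bounded by $C(\rho+\sqrt\rho|\bw|)$. They are bounded in $L^{2\gamma/(\gamma+1)}$, hence equi-integrable, and \eqref{mass} and \eqref{entropy} pass to the limit. Also $\epsilon_N\bu_N\to0$ in $L^\infty(0,\infty;L^2)$. By \eqref{mass} and the $L^1$ bound on $\rho_N\bu_N$, a further subsequence of $\rho_N(t)$ is tight and converges weakly in $L^\gamma$ for every $t$. Lemma~\ref{L:weak} and dominated convergence in time then handle $D$ and the force \eqref{force}.

Let $\mathbb T:=\bw\otimes\bw+q^\gamma\mathbb I$. Along a subsequence, $\mathbb T_N$ converges weakly-$*$ to a measure that we write as $\langle\mathbb T\rangle+\mathfrak R$. Since $\mathbb T\ge0$, we have $\mathfrak R\ge0$, and \eqref{Gal} yields the momentum equation. Finally, the function $\frac12|\bw|^2+3\kappa q^\gamma-c\tr\mathbb T$ is nonnegative. The limit of the energy density is therefore at least $\langle\frac12|\bw|^2+3\kappa q^\gamma\rangle+c\tr\mathfrak R$, which gives the energy inequality.
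\end{proof}

\section{Discussion}\label{S6}
This last section shows that the minimum energy principle fails when any of its main hypotheses is weakened.

\subsection{Role of the hypotheses}
The exponent $\frac43$ is the familiar threshold. The dilations $(\mu^3\bar\rho(\mu x),\mu^{3\gamma}\bar p(\mu x))$ preserve every $\int\rho f(s)$, and their energy is $\bar P(\mu^{3\gamma-3}/(\gamma-1)-3\mu)$. It has a strict maximum at $\mu=1$ if $\gamma<\frac43$, and it is constant if $\gamma=\frac43$. The next statement concerns the stratification and the family of entropies.

\begin{proposition}\label{P:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Assume that $\bar\Theta$ is not a.e.\ equal to a nondecreasing function. Then there are states arbitrarily close to the star with $\calE<\bar\calE$ and with the same value of $\int\rho f(s)$ for all bounded $f$.
\item[(ii)] Assume that \eqref{Sch} holds and that $\bar\Theta$ jumps at some $r_0\in(0,R)$. Let $0<\alpha<1$. Then there are states arbitrarily close to the star with mass $M$ and $\calE<\bar\calE$ whose value of $\int\rho f(s)$ is at least that of the star for all bounded $f$ with $f'>0$ and $f''\le\alpha c_p^{-1}f'$.
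\end{enumerate}
\end{proposition}
\begin{proof}
We take $K=0$. The potential $\bar\phi$ of the star is Lipschitz and strictly increasing in the radius. Since $D$ is a nonnegative quadratic form,
\begin{equation}\label{lin}
-D(\rho)\le-D(\bar\rho)+\int\bar\phi\,(\rho-\bar\rho).
\end{equation}

(i) There are $r_0$ and $k$ such that $B_{r_0}\cap\{\bar\Theta>k\}$ and $(B_R\setminus B_{r_0})\cap\{\bar\Theta<k\}$ both have positive measure. Choose subsets $A$ and $A'$ of these two sets with the same small positive measure for $\bar q\dd x$. Define $\Theta$ by exchanging the values of $\bar\Theta$ on $A$ and $A'$ through a bijection that preserves this measure. Set $p=\bar p$ and $\rho=\bar q/\Theta$. All the integrals $\int\rho g(\Theta)=\int\bar q\,g(\Theta)/\Theta$ are unchanged, the mass included. We have $\rho>\bar\rho$ on $A$ and $\rho<\bar\rho$ on $A'$. Hence $\int\bar\phi(\rho-\bar\rho)=\int(\bar\phi-\bar\phi(r_0))(\rho-\bar\rho)<0$, and \eqref{lin} concludes.

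(ii) The condition on $f$ says that $f(s)$ is an increasing concave function of $\Theta^\alpha$. In the shell $||x|-r_0|<h$, replace $\bar\rho$ by its volume average and $\bar\Theta^\alpha$ by its mass average. The mass is unchanged, and $\int\rho f(s)$ does not decrease, by Jensen's inequality. Let $\rho_\pm$ and $\Theta_\pm$ be the one-sided limits at $r_0$. As $h\to0$, the new value of $q$ in the shell tends to
\[
\frac{\rho_-+\rho_+}2\Big(\frac{\rho_-\Theta_-^\alpha+\rho_+\Theta_+^\alpha}{\rho_-+\rho_+}\Big)^{1/\alpha}<\frac{\rho_-\Theta_-+\rho_+\Theta_+}2=\bar q(r_0).
\]
So the internal energy drops by at least a constant times $h$. By \eqref{lin}, the gravitational energy grows by at most $Ch^2$.
\end{proof}

\begin{remark}
The subfamilies in (ii) are those for which \cite[\S4]{GP} allows different diffusion coefficients for the mass and the internal energy. The full family, which forces the two coefficients to be equal, is thus also what Theorem~\ref{T:min} needs in order to cover all stars satisfying \eqref{Sch}.
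\end{remark}

\subsection{Conclusions}
For $\gamma>\frac43$, a star minimizes the energy under the generalized entropy constraints if and only if it satisfies Schwarzschild's criterion (Theorem~\ref{T:min} and Proposition~\ref{P:sharp}). When the criterion holds, the star is nonlinearly stable among all entropy solutions (Theorem~\ref{T:main}). It is also stable among measure-valued entropy solutions, which exist globally (Theorem~\ref{T:mv}). Three things are not proved here: the global existence of entropy solutions in the sense of Definition~\ref{D:sol}, an explicit relation between $\delta$ and $\eta$, and dynamical instability when the criterion fails. Proposition~\ref{P:sharp} concerns the energy only.

\appendix
\section{Rearrangements and potentials}\label{App}
The facts quoted below can be found in Lieb and Loss \cite[Chaps.~3, 4 and 9]{LL}.

\subsection{Rearrangements}
Let $f,g\ge0$ have superlevel sets of finite measure. The rearrangement $f^*$ is radial and nonincreasing, it has the same $L^r$ norms as $f$, and
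\begin{equation}\label{bathtub}
\int_{B_r}f^*=\sup_{|A|=|B_r|}\int_Af .
\end{equation}
By the layer-cake formula,
\begin{equation}\label{contract}
\int(f-g)_+=\int_0^\infty|\{f>t\}\setminus\{g>t\}|\dd t\ge\int_0^\infty\big(|\{f>t\}|-|\{g>t\}|\big)_+\dd t=\int(f^*-g^*)_+ .
\end{equation}
For a nonnegative, radial, nonincreasing kernel $J$, the Riesz inequality is
\begin{equation}\label{Riesz}
\iint f(x)J(x-y)f(y)\dd x\dd y\le\iint f^*(x)J(x-y)f^*(y)\dd x\dd y .
\end{equation}
If $J$ is strictly decreasing and the two sides are finite and equal, then $f$ is a translate of $f^*$ \cite[Thm.~3.9]{LL}.

\subsection{The gravitational energy}
The quadratic form $D$ is nonnegative and continuous on $L^{6/5}$. The Hardy--Littlewood--Sobolev inequality and interpolation give
\begin{equation}\label{HLS}
D(\rho)\le C\|\rho\|_{L^{6/5}}^2\le C\|\rho\|_{L^1}^{2-\gamma\kappa}\|\rho\|_{L^\gamma}^{\gamma\kappa}.
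\end{equation}
For radial $\rho$, Newton's theorem gives
\begin{equation}\label{Newton}
D(\rho)=\frac1{8\pi}\int|\nabla\phi|^2=\frac12\int_0^\infty\Big(\int_{B_r}\rho\Big)^2\frac{\mathrm dr}{r^2}.
\end{equation}

\begin{lemma}\label{L:weak}
Let $\rho_n\ge0$ be tight and bounded in $L^1$, and let $\rho_n\rightharpoonup\rho$ in $L^\gamma$. Let $J(x,y)$ be continuous for $x\neq y$, with $|J|\le C|x-y|^{-1}$. Then $\iint J\rho_n(x)\rho_n(y)\to\iint J\rho(x)\rho(y)$.
\end{lemma}
\begin{proof}
By Young's convolution inequality, the region $|x-y|<h$ contributes at most $Ch^{1/2}\|\rho_n\|_{L^{4/3}}^2$, which is small uniformly in $n$. The same holds for $\rho$. After a continuous cutoff of this region the kernel is bounded and continuous, and the tight measures $\rho_n\otimes\rho_n$ converge narrowly to $\rho\otimes\rho$.
\end{proof}

\end{document}
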